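\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bbm,bm}
\usepackage[top=3cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\mbf}{\mathbf}
\newcommand{\w}{\mathbf w}
\newcommand{\p}{\mathbf p}
\newcommand{\one}{\mathbbm 1}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{open}[theorem]{Open}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[A Short Proof of the Signed Tiling Theorem]{A Short Proof that the Fragments of a Parallelepiped Form a Signed Tiling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Doolittle and McDonough attach a parallelepiped to each term in a multi-row Laplace expansion of an invertible matrix. They prove that the translates of these parallelepipeds by the column lattice form a signed tiling of space.

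We give a short elementary proof, which treats all points at once, including those on the boundaries of tiles. We first add some flat tiles of weight zero. The change in the signed count under a translation then cancels in pairs. The one geometric fact behind this is that a line which enters a cube also leaves it. The argument gives a coordinate-free generalization and has a Fourier counterpart, which answers two questions of Doolittle and McDonough.
\end{abstract}

\maketitle

\section{Introduction}

The theorem can already be seen in a small planar example. Take
\[
M=\begin{bmatrix}2&1\\-1&-2\end{bmatrix}=A-B,\qquad\text{where}\qquad
A=\begin{bmatrix}2&1\\0&0\end{bmatrix}\quad\text{and}\quad
B=\begin{bmatrix}0&0\\1&2\end{bmatrix}.
\]
For $\sigma\subseteq\{1,2\}$, build a matrix $S_\sigma$ by taking the columns indexed by $\sigma$ from $A$ and the others from $B$. Two of these four matrices are invertible:
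\[
S_{\{1\}}=\begin{bmatrix}2&0\\0&2\end{bmatrix}\qquad\text{and}\qquad
S_{\{2\}}=\begin{bmatrix}0&1\\1&0\end{bmatrix}.
\]
Their columns generate the squares $[0,2)^2$ and $[0,1)^2$. If each square is weighted by the sign of its determinant, the small square cancels a corner of the large one. What remains is an L-shape made of the unit squares based at $(1,0)$, $(0,1)$ and $(1,1)$. These three points represent the three cosets of $M\Z^2=\{(x,y)\in\Z^2: x\equiv y \bmod 3\}$. Hence the translates of the two weighted squares by $M\Z^2$ cover each point of the plane with total weight $1$.

In general, one starts from an invertible matrix $M$ of size $n=r+k$ and separates its first $r$ rows from its last $k$. This gives $\binom nr$ \emph{fragment matrices}. Their parallelepipeds, translated by $M\Z^n$, fall into families $\mbf T^+(M)$ and $\mbf T^-(M)$ according to the sign of the determinant. McDonough introduced the construction and showed that it is an ordinary tiling when only one sign occurs~\cite{multijections,thesis}. Doolittle and McDonough~\cite{DM} then proved the following.

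\vspace{2ex}
\noindent\textbf{Theorem~\ref{thm:main}.} \textit{For every $\p\in\R^n$,
\[
\sum_{T\in\mbf T^+(M)}\one_T(\p)-\sum_{T\in\mbf T^-(M)}\one_T(\p)=(-1)^k\sgn(\det M).
\]}

Their proof, the only earlier one we know of, computes the average of the left side and shows that the left side is constant. Nearly all of the work is in the second step. The facets of the tiles are oriented and sorted into coplanar groups. Each group is projected to a block of coordinates, where a computation with minors shows that it tiles a zonotope twice. Finally, any two points are joined by a curve that crosses the facets in a controlled way.

We keep their two-step plan and their averaging argument. We also keep the idea of cutting a cube with a line, which they use in~\cite[Proposition~5.17]{DM} and relate to a result of Backman, Baker and Yuen~\cite{BBY}. Two changes make the rest unnecessary.
\begin{enumerate}
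\item We use all $2^n$ matrices $S_\sigma$, including singular ones such as $S_\emptyset=B$ and $S_{\{1,2\}}=A$ above. These add nothing to the count, but they let us pair $\sigma$ with $\sigma\cup\{j\}$.
\item To compare the counts at $\p$ and $\p-\mbf v$, we adjoin $\mbf v$ to each $S_\sigma$ as an extra column. One identity then gives the whole difference, and its terms cancel under the pairing.
\end{enumerate}
There is no grouping of facets, no block computation, no connecting curve, and no separate case for boundary points. No result of the papers above is assumed.

Section~\ref{sec:def} fixes notation, and Section~\ref{sec:construction} states the theorem together with a generalization. Sections~\ref{sec:average}--\ref{sec:together} contain the complete proof. Section~\ref{sec:fourier}, which that proof does not use, gives the Fourier argument requested in~\cite[Open~8.2]{DM}. Section~\ref{sec:open} records what is left open.

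\section{Definitions and Notation}\label{sec:def}

\subsection{Fixed Values}
Fix an integer $n\ge2$, an invertible real $n\times n$ matrix $M$, and a vector $\w\in\R^n$. Let $D:=M[0,1)^n$. This set has volume $|\det M|$, and its translates by $M\Z^n$ partition $\R^n$.

We write $[n]=\{1,\dots,n\}$, $N_j$ for column $j$ of a matrix $N$, and $\one_X$ for the indicator function of $X$. We set $\sgn(0)=0$. The vector $\w$ is \emph{generic for $N$} if it is not in the span of any $n-1$ columns of $N$.

\subsection{Parallelepipeds and Their Translates}
We use the boundary convention of~\cite{DM}.

\begin{definition}
For an $n\times n$ matrix $N$, the \emph{half-open parallelepiped} $\Pi(N)$ consists of the points $\p$ such that $\p+\epsilon\w\in N[0,1]^n$ for all sufficiently small $\epsilon>0$.
\end{definition}

The set $\Pi(N)$ lies between $N[0,1]^n$ and its interior, so it has volume $|\det N|$. Since a line meets a convex set in an interval, each $\p$ satisfies
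\begin{equation}\label{eq:push}
\one_{\Pi(N)}(\p)=\one_{N[0,1]^n}(\p+\epsilon\w)\qquad\text{for all sufficiently small }\epsilon>0.
\end{equation}

\begin{definition}
The \emph{signed indicator} of $N$ and its \emph{periodization} are
\[
\chi_N:=\sgn(\det N)\,\one_{\Pi(N)}\qquad\text{and}\qquad
\Phi_N(\p):=\sum_{\mbf z\in\Z^n}\chi_N(\p-M\mbf z).
\]
\end{definition}

On any bounded set, only finitely many terms of this sum are non-zero. The function $\Phi_N$ is invariant under translation by $M\Z^n$, and it is zero when $N$ is singular.

\section{The Construction and the Main Result}\label{sec:construction}

\subsection{Splittings and Fragments}

\begin{definition}
A \emph{splitting} of $M$ is a pair of real $n\times n$ matrices with $M=A-B$. For any $\sigma\subseteq[n]$, let $S_\sigma$ be the matrix whose $j$th column is $A_j$ if $j\in\sigma$ and $B_j$ otherwise.
\end{definition}

Let $n=r+k$ with $r,k\geq1$. In the \emph{row splitting}, $A$ is $M$ with its last $k$ rows set to zero, so that $B$ is $-M$ with its first $r$ rows set to zero. For this splitting, the $S_\sigma$ with $|\sigma|=r$ are the \emph{fragment matrices} of~\cite{DM}. Each pair $(\mbf z,\sigma)$ with $\mbf z\in\Z^n$ and $|\sigma|=r$ gives a \emph{tile} $\Pi(S_\sigma)+M\mbf z$. The tile belongs to $\mbf T^+(M)$ if $\det S_\sigma>0$, and to $\mbf T^-(M)$ if $\det S_\sigma<0$. Different pairs count as different tiles.

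\subsection{The Signed Tiling Theorem}

\begin{theorem}[{\cite[Theorem~3.7]{DM}}]\label{thm:main}
Suppose that $\w$ is generic for each fragment matrix. Then, for every $\p\in\R^n$,
\[
f(\p):=\sum_{T\in\mbf T^+(M)}\one_T(\p)-\sum_{T\in\mbf T^-(M)}\one_T(\p)=(-1)^k\sgn(\det M).
\]
\end{theorem}

We obtain this as a special case of a statement about all splittings.

\begin{theorem}\label{thm:general}
Let $M=A-B$ be any splitting, and suppose that $\w$ is generic for each $S_\sigma$ with $\sigma\subseteq[n]$. Then, for every $\p\in\R^n$,
\[
F(\p):=\sum_{\sigma\subseteq[n]}(-1)^{n-|\sigma|}\,\Phi_{S_\sigma}(\p)=\sgn(\det M).
\]
\end{theorem}

\begin{remark}\label{rem:free}
Theorem~\ref{thm:general} is a coordinate-free analogue of the kind asked for in~\cite[Open~8.3]{DM}. Apart from $\w$, its data are a basis of a real vector space and an expression of each basis vector as a difference of two vectors. If orientations are measured against that basis, then the signed count $F$ equals $1$.
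\end{remark}

In the next two sections, we assume the hypotheses of Theorem~\ref{thm:general}.

\section{Averaging over a Period}\label{sec:average}

The first lemma is the computation of~\cite[Section~4]{DM}, with linearity in the columns replacing the Laplace expansion.

\begin{lemma}\label{lem:average}
For every $\p\in\R^n$, we have $\int_DF(\p-\mbf v)\,\mathrm d\mbf v=\det M$.
\end{lemma}

\begin{proof}
The sets $\p-D-M\mbf z$ partition $\R^n$, so $\int_D\Phi_N(\p-\mbf v)\,\mathrm d\mbf v=\int_{\R^n}\chi_N=\det N$ for every $N$. The determinant is linear in each column, and therefore
\[
\int_DF(\p-\mbf v)\,\mathrm d\mbf v=\sum_{\sigma\subseteq[n]}(-1)^{n-|\sigma|}\det S_\sigma=\det(A-B).\qedhere
\]
\end{proof}

\section{Crossing a Cube}\label{sec:crossing}

\subsection{One Entrance and One Exit}
The next lemma is a signed form of the zonotope tiling in~\cite[Proposition~5.17]{DM}. Counting the ends of a one-dimensional fiber with signs is also a classical device in degree theory~\cite[\S5]{Milnor}.

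\begin{lemma}\label{lem:cube}
Let $V$ be a matrix with columns $V_0,\dots,V_n\in\R^n$, and let $V^j$ be $V$ with the column $V_j$ deleted. If $\w$ is generic for $V$, then every $\p\in\R^n$ satisfies
\[
\sum_{j=0}^n(-1)^j\bigl(\chi_{V^j}(\p)-\chi_{V^j}(\p-V_j)\bigr)=0.
\]
\end{lemma}

\begin{proof}
If $V$ has rank less than $n$, then every term is zero. Otherwise, by Cramer's rule, the kernel of $V$ is spanned by the vector $\mbf h$ with entries $h_j=(-1)^j\det V^j$. Take $\epsilon>0$ sufficiently small, and travel in the direction $\mbf h$ along the line
\[
L:=\{\mbf x\in\R^{n+1}:V\mbf x=\p+\epsilon\w\}.
\]
For $s\in\{0,1\}$, the matrix $V$ maps the facet $x_j=s$ of the cube $[0,1]^{n+1}$ onto $sV_j+V^j[0,1]^n$. By~\eqref{eq:push}, the terms of our sum are therefore
\[
(-1)^{j+s}\chi_{V^j}(\p-sV_j)=
\begin{cases}(-1)^s\sgn(h_j)&\text{if $L$ meets the facet $x_j=s$,}\\0&\text{otherwise.}\end{cases}
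\]
This is $1$ if $L$ enters the cube through that facet, $-1$ if $L$ leaves through it, and $0$ otherwise.

The intersection of two facets is mapped by $V$ into a translate of the span of $n-1$ columns. Since $\w$ is generic, this translate contains $\p+\epsilon\w$ for at most one value of $\epsilon$. So, for small $\epsilon$, no point of $L$ lies on two facets. Thus $L$ either misses the cube, or enters through exactly one facet and leaves through exactly one. In both cases the sum is zero.
\end{proof}

\subsection{A Pairing Among Subsets}

\begin{lemma}\label{lem:invariant}
Fix any $\p\in\R^n$. Then $F(\p-\mbf v)=F(\p)$ for all $\mbf v$ outside a finite union of proper subspaces of $\R^n$.
\end{lemma}

\begin{proof}
Let $\mbf v$ avoid every subspace spanned by $\w$ and $n-2$ columns of some $S_\sigma$. Then $\w$ is generic for each matrix $[\,\mbf v\mid S_\sigma\,]$, because an expression for $\w$ in terms of $n-1$ of its columns would have to involve $\mbf v$, and could then be solved for $\mbf v$.

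Let $N(\sigma,j)$ be $[\,\mbf v\mid S_\sigma\,]$ with the $j$th column of $S_\sigma$ deleted. Apply Lemma~\ref{lem:cube} to $[\,\mbf v\mid S_\sigma\,]$ at each point $\p-M\mbf z$, and sum over $\mbf z\in\Z^n$. This gives
\begin{equation}\label{eq:difference}
\Phi_{S_\sigma}(\p-\mbf v)-\Phi_{S_\sigma}(\p)
=\sum_{j=1}^n(-1)^{j}\Bigl(\Phi_{N(\sigma,j)}(\p)-\Phi_{N(\sigma,j)}\bigl(\p-(S_\sigma)_j\bigr)\Bigr).
\end{equation}
Adding $j$ to $\sigma$, or removing it, does not change the $j$th summand. Indeed, the matrix $N(\sigma,j)$ stays the same, and $(S_\sigma)_j$ changes by $\pm(A_j-B_j)=\pm M_j$, which is a period of $\Phi_{N(\sigma,j)}$. The same operation reverses the sign $(-1)^{n-|\sigma|}$.

Now multiply~\eqref{eq:difference} by $(-1)^{n-|\sigma|}$ and sum over all $\sigma\subseteq[n]$. The left side becomes $F(\p-\mbf v)-F(\p)$. On the right side, for each $j$, the terms cancel in pairs.
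\end{proof}

\begin{example}
For the matrix in the introduction, the index $j=1$ pairs $\{1\}$ with $\emptyset$, and pairs $\{2\}$ with $\{1,2\}$. Each of the two squares is thus paired with a singular matrix. For a singular $S_\sigma$ the left side of~\eqref{eq:difference} vanishes, but the summands on the right need not. This is why the singular matrices must be kept.
\end{example}

\section{Putting the Pieces Together}\label{sec:together}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
A finite union of proper subspaces has volume zero. So, for every $\p$, Lemmas~\ref{lem:invariant} and~\ref{lem:average} give
\[
|\det M|\,F(\p)=\int_DF(\p-\mbf v)\,\mathrm d\mbf v=\det M.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In the row splitting, $A$ has rank $r$ and $B$ has rank $k$. A linearly independent set of columns of any $S_\sigma$ therefore takes at most $r$ columns from $A$ and at most $k$ from $B$. In particular, it is a set of columns of some fragment matrix, so $\w$ is generic for every $S_\sigma$. It also follows that $S_\sigma$ is singular unless $|\sigma|=r$. By Theorem~\ref{thm:general},
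\[
f=\sum_{|\sigma|=r}\Phi_{S_\sigma}=(-1)^kF=(-1)^k\sgn(\det M).\qedhere
\]
\end{proof}

\section{A Fourier Version}\label{sec:fourier}

Doolittle and McDonough suggested that Fourier analysis might prove their theorem~\cite[Open~8.2]{DM}. Once all $2^n$ subsets are present, it does. Testing a lattice tiling on the dual lattice is a standard method~\cite{Ksurvey}. Its closest use that we know of is Kolountzakis's proof~\cite{Knotched} of Stein's theorem~\cite{Stein} that a notched cube, such as our L-shape, tiles space. We need the uniqueness theorem for Fourier series: an integrable function on a torus is determined almost everywhere by its Fourier coefficients.

\begin{proof}[Second proof of Theorem~\ref{thm:general}]
Let $\bm\xi\in\R^n$ satisfy $\bm\xi\cdot M_j\in2\pi\Z$ for all $j$. For $\mbf u\in\R^n$, put
\[
\widetilde{\mbf u}:=\Bigl(\int_0^1e^{it\,\bm\xi\cdot\mbf u}\,\mathrm dt\Bigr)\mbf u,
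\qquad\text{so that}\qquad i\,\bm\xi^\top\widetilde{\mbf u}=e^{i\bm\xi\cdot\mbf u}-1.
\]
Unfolding the periodization and substituting $\p=N\mbf x$ gives
\[
\int_D\Phi_N(\p)e^{i\bm\xi\cdot\p}\,\mathrm d\p
=\det N\int_{[0,1]^n}e^{i\bm\xi\cdot N\mbf x}\,\mathrm d\mbf x
=\det\bigl[\,\widetilde{N_1}\mid\dots\mid\widetilde{N_n}\,\bigr],
\]
where all three expressions vanish if $N$ is singular. By linearity in the columns,
\[
\int_DF(\p)e^{i\bm\xi\cdot\p}\,\mathrm d\p
=\det\bigl[\,\widetilde{A_1}-\widetilde{B_1}\mid\dots\mid\widetilde{A_n}-\widetilde{B_n}\,\bigr].
\]
For $\bm\xi=\mbf 0$, this is $\det M$. For $\bm\xi\ne\mbf 0$, it is zero, because $e^{i\bm\xi\cdot A_j}=e^{i\bm\xi\cdot B_j}$ and so $\bm\xi^\top$ annihilates every column. Hence $F=\sgn(\det M)$ almost everywhere.

Now fix any $\p$. Only finitely many of the closed sets $S_\sigma[0,1]^n+M\mbf z$ come within distance $1$ of $\p$. For small $\epsilon>0$, genericity keeps $\p+\epsilon\w$ off all of their boundaries. By~\eqref{eq:push}, $F$ is then equal to $F(\p)$ on a neighborhood of $\p+\epsilon\w$. This neighborhood has positive volume, so $F(\p)=\sgn(\det M)$.
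\end{proof}

\section{Open Problems}\label{sec:open}

Section~\ref{sec:fourier} and Remark~\ref{rem:free} answer two of the three questions in~\cite{DM}. The remaining one, \cite[Open~8.1]{DM}, asks for the best way to list the tiles through a given point. Our arguments determine only the signed total of that list, and they suggest a related question.

\begin{open}
Is there an explicit rule that matches the positive tiles through a point with the negative tiles through it, leaving exactly one tile unmatched?
\end{open}

\end{document}
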